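\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{When Do Models Transfer Across Domains?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guarantees for out-of-domain prediction usually assume that training and target domains are exchangeable, or nearly so. We determine what can replace this assumption. Each possible target comes with an arbitrary set of training domains, outcomes are arbitrary bounded numbers, and a procedure is compared under squared loss with the rule in the model that best fits all domains. We prove that every model of finite metric entropy can be transferred with vanishing regret if and only if one efficiently computable quantity tends to zero: the Lov\'asz number $\vt$ of the graph that links targets to their training domains. For one-parameter linear models the minimax regret is of order $\vt$ when links are two-way. In general it is at most of order $\sqrt{\vt\log(1/\vt)}$, and this is sharp. Exchangeable domains support on the order of $1/\vt$ parameters, while the worst designs support only on the order of $\log(1/\vt)$.
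\end{abstract}

\maketitle

\section{Introduction}

The evidence that an economist can bring to a new setting depends on which setting it is. A forecast for one village may have to rest on the few villages connected to it. A forecast for this year's experiment can use only studies that have already been published. A model may be tested on one laboratory's subjects after being estimated on those of other laboratories. In none of these cases is the target interchangeable with the domains used for estimation.

\citet{AFLLW} propose evaluating such transfers ex ante, before the target is drawn. They give finite-sample forecast intervals for the transfer error when domains are exchangeable, and when the departure from exchangeability is a known or bounded likelihood ratio. Their analysis raises a more basic question: what must be true of the relation between training and target domains for any guarantee of good transfer performance to be possible?

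This paper answers that question for squared error, the loss used in their application. We call the assignment of training domains to possible targets a \emph{design}. We allow any design and any bounded outcomes. A model \emph{transfers} if some procedure predicts the random target almost as well as the rule in the model that best fits all of the domains.

There is one natural obstacle. The outcome in every target might be independent of everything in its training data, and yet all outcomes might be correlated with one common factor. A model fitted to all domains then captures the factor, while no transferred prediction does. The largest share of variance that such a hidden factor can explain is the Lov\'asz number $\vt$ of the graph linking targets to their training domains. It can be computed by semidefinite programming before any outcome is seen.

Our main result is that this is the only obstacle. Along any sequence of designs, every model of finite metric entropy transfers if and only if $\vt\to0$. The same condition determines whether an analyst can forecast transfer errors as well as someone who knows their population distribution. The condition holds for exchangeable domains and for domains ordered in time. It also holds for networks in which no three domains are pairwise linked, so that there is no exchangeable or ordered group of more than two domains to exploit. And it does not depend on which of two linked domains is used to predict the other.

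Section \ref{sec:framework} sets out the framework. Section \ref{sec:baseline} treats symmetric designs, where every link can be used in both directions. There the minimax regret for a one-parameter linear model lies between $(2/\pi)\vt$ and $2\vt$. Since $\vt=1/n$ for $n$ exchangeable domains, $1/\vt$ can be read as an effective number of domains.

Section \ref{sec:general} removes symmetry. The regret is then at most $3\sqrt{\vt\log(3/\vt)}$, and we construct designs for which both the square root and the logarithm are needed. We then pass to general models and obtain the criterion above.

Section \ref{sec:applications} draws two consequences. First, much of the guaranteed advantage of a parsimonious model comes from exchangeability. With exchangeable domains, $k$ parameters need on the order of $k$ effective domains, but other designs can need exponentially many. Second, some designs support valid forecast intervals and accurate extrapolation of a correct model, and yet cannot transfer even a constant when behavior differs across domains.

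\subsection{Related Literature.}

Work on domain generalization typically assumes that domains are drawn independently from a common distribution \citep{BLS,DHS}. Conformal methods allow known reweightings of exchangeable data, and bound the cost of other departures \citep{TBCR,BCRT,AFLLW}. These papers give sufficient conditions on how the data are selected. We give a necessary and sufficient one.

For arbitrary outcomes, least-squares prediction is well understood in two designs. In one, each observation is predicted from all the others \citep{FW}. In the other, it is predicted from all earlier ones \citep{Vovk,AW}.

The closest work studies prediction with expert advice when each round may use only a prescribed set of other rounds. Our designs are weighted versions of the \emph{temporal feedback graphs} that \citet{GS} introduced for this problem; see also \citet{CCM}. \citet{GS} bound regret by decomposing the graph into ordered cliques, and show that the bound is tight for transitive graphs. \citet{LL} show that it can be far from tight in general, and that reversing all edges can turn a graph with vanishing regret into one without. They also express the regret exactly as a maximum over joint laws of all outcomes, and derive a lower bound from vectors that are orthogonal along edges. Our lower bound $(2/\pi)\vt$ rests on the same idea, together with Gaussian sign rounding \citep{Nesterov}.

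What is new here is the converse, an upper bound in terms of $\vt$ for every directed graph, and its sharpness. To our knowledge, no efficiently computable criterion covering all graphs was known for either loss. The result of \citet{LL} shows that our direction-free criterion cannot extend to the linear losses they study.

\citet{CVV} use semidefinite programming to estimate a target mean from worst-case data under a known sampling process, and ask which interpretable properties of the process permit vanishing error. Our procedure is modeled on theirs, although their objective is estimation error and ours is regret. The Lov\'asz number is due to \citet{Lovasz}. It has been used to study node classification \citep{SB}, where the graph describes which labels are similar and not which data are available. The positive definite kernel in our main argument is the Drury--Arveson kernel of interpolation theory \citep{AM}.

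\section{Framework}\label{sec:framework}

Section \ref{sec:errors} describes the problem of a researcher who transfers a model. Section \ref{sec:analyst} describes the problem of an analyst who forecasts transfer errors. Section \ref{sec:theta} defines the number that governs both.

\subsection{Designs and transfer errors}\label{sec:errors}

\begin{definition}
A \emph{design} consists of a finite set $V$ of domains, a probability $p_d$ that each $d\in V$ is the target, and a set $\T(d)\subseteq V\setminus\{d\}$ of training domains available when $d$ is the target. Domains $d$ and $d'$ are \emph{linked} if $d'\in\T(d)$ or $d\in\T(d')$. The design is \emph{symmetric} if each of these inclusions implies the other.
\end{definition}

\begin{example}[Exchangeable Domains]\label{ex:complete}
In the \emph{complete} design, $\T(d)=V\setminus\{d\}$. Suppose $r$ training samples and a target sample are exchangeable. Conditional on the unordered collection, we obtain the complete design with $p_d=1/(r+1)$. If the target is instead reweighted by a known likelihood ratio that depends on its covariates, then $p_d$ is proportional to that ratio.
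\end{example}

\begin{example}[Different Laboratories]\label{ex:labs}
The domains are divided into groups, and $\T(d)$ consists of the domains outside the group of $d$.
\end{example}

\begin{example}[Publication Lags]\label{ex:lags}
The domains are dates $1,\dots,n$, each equally likely to be the target, and $\T(d)=\{d':d'\le d-h\}$ for a lag $1\le h\le n$.
\end{example}

\begin{example}[Networks]\label{ex:network}
The domains are the nodes of a network, each equally likely to be the target. Along each edge, data are shared in at least one direction.
\end{example}

Each domain has a finite nonempty sample $S_d$ of observations $(x,y)\in\cX\times[-1,1]$. The error of a prediction rule $f:\cX\to\R$ on a sample is
\[
e(f,S)=\frac1{\#S}\sum_{(x,y)\in S}(f(x)-y)^2 .
\]
A \emph{model} is a set $\cF$ of prediction rules.

The researcher knows the design and the covariates in every sample, for example which lotteries are offered in each experiment. When the target is $d$, she sees the outcomes in the domains $\T(d)$ and no others. A \emph{procedure} turns this information into a rule $f_d$, which may be random and need not belong to $\cF$. Its \emph{transfer error} is $e(f_d,S_d)$.

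\begin{definition}
The \emph{transfer regret} of $\cF$ under a design is
\[
\cR(\cF)=\sup_{\text{covariates}}\ \inf_{\text{procedures}}\ \sup_{\text{outcomes}}
\left\{\E\sum_{d}p_d\,e(f_d,S_d)-\inf_{f\in\cF}\sum_d p_d\,e(f,S_d)\right\},
\]
where the first supremum includes the sample sizes and the expectation is over the procedure's own randomness. We write $\cR_k$ for the regret of the linear model $\{x\mapsto\beta^\top x:\beta\in\R^k\}$ on $\cX=\R^k$.
\end{definition}

The model may be misspecified. Outcomes may follow trends, cluster on the network, or depend in any other way on the design.

\subsection{The analyst's problem}\label{sec:analyst}

Now let $e_d\in[0,1]$ be an arbitrary number attached to each domain, such as the rescaled error on $S_d$ of a rule that has already been estimated. When the target is $d$, an analyst sees $(e_{d'})_{d'\in\T(d)}$ and announces a distribution function $G_d$ on $[0,1]$ as a forecast of $e_d$. The forecast is evaluated by the continuous ranked probability score
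\[
\mathrm{sc}(G,e)=\int_0^1\big(G(t)-\mathbf 1\{e\le t\}\big)^2\,dt .
\]
The benchmark is the population distribution $G^*(t)=\sum_dp_d\mathbf 1\{e_d\le t\}$, which the analyst does not observe. The analyst's regret is
\[
\cR^{A}=\inf_{\text{forecasts}}\ \sup_{(e_d)}\ \E\sum_dp_d\big(\mathrm{sc}(G_d,e_d)-\mathrm{sc}(G^*,e_d)\big).
\]

\subsection{Hidden factors}\label{sec:theta}

\begin{definition}\label{def:theta}
The \emph{Lov\'asz number} of a design is
\[
\vt=\max\sum_dp_d\ip{u_d}{c}^2,
\]
where the maximum is over Euclidean unit vectors $c$ and $(u_d)_{d\in V}$ such that $u_d\perp u_{d'}$ whenever $d$ and $d'$ are linked.
\end{definition}

This is the weighted theta function of the graph of links. It can be computed to any accuracy in polynomial time \citep{Lovasz,GLS}. To interpret it, regard the vectors as jointly Gaussian variables. The constraint says that each target is independent of its training data. The objective is the average share of variance explained by the factor $c$.

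Let $\alpha$ be the largest probability of a set of pairwise unlinked domains. Taking $u_d=c$ on such a set, and new orthogonal directions elsewhere, gives $0<\alpha\le\vt\le1$. On a set of pairwise linked domains, Bessel's inequality gives $\sum_d\ip{u_d}c^2\le1$. These two observations settle the first three examples:
\begin{itemize}
\item In Example \ref{ex:complete}, $\vt=\max_dp_d$.
\item In Example \ref{ex:labs}, $\vt$ is the probability of the most likely group.\footnote{Apply Bessel's inequality to the domain with the largest $\ip{u_d}c^2$ in each group. In the data of \citet{AFLLW}, 30 of the 44 subject pools come from one paper. If each had to be predicted from other papers only, $\vt$ would be $30/44$.}
\item In Example \ref{ex:lags}, $\vt=h/n$. Dates congruent modulo $h$ are pairwise linked, and $h$ consecutive dates are pairwise unlinked.
\end{itemize}

In Example \ref{ex:network}, suppose the network is $q$-regular with least adjacency eigenvalue $-\lambda$. Then $\vt\le\lambda/q$ by Lemma \ref{lem:certificate}. For arbitrarily large $q$ there are such networks with $\lambda\le2\sqrt q$ and no short cycles \citep{LPS}.

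\section{Baseline Setting: Symmetric Designs}\label{sec:baseline}

Section \ref{sec:procedure} describes a procedure for the linear model, which is defined for every design. Section \ref{sec:results} shows that for one parameter and symmetric designs it is optimal up to a factor of $\pi$.

\subsection{Baseline procedure}\label{sec:procedure}

A \emph{cell} is a pair $i=(d,x)$ such that $x$ occurs in $S_d$. Let $x_i$ be its covariate, let $y_i\in[-1,1]$ be its average outcome, and let $w_i$ be $p_d$ times its share of $S_d$. Variation within a cell adds the same amount to the error of every rule, so only these quantities affect regret.

A matrix $W$ is \emph{feasible} if $W_{ij}=0$ unless the domain of $j$ is a training domain for the domain of $i$. The procedure predicts $(Wy)_i$ in cell $i$. It chooses a feasible $W$ and numbers $\lambda_i\ge0$ to minimize $\sum_i\lambda_i$ subject to
\begin{equation}\label{eq:program}
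\sum_iw_i\big(y_i-(Wy)_i\big)^2\le\min_{\beta\in\R^k}\sum_iw_i(y_i-\beta^\top x_i)^2+\sum_i\lambda_iy_i^2
\quad\text{for every real vector }y.
\end{equation}
Both sides are quadratic forms in $y$, so taking a Schur complement makes this a semidefinite program. Its input contains no outcomes. Since $y_i^2\le1$, the regret of the procedure is at most $\sum_i\lambda_i$.\footnote{If the infimum is not attained, use weights that come arbitrarily close to it.} The difficulty is to show that this sum can be made small.

\subsection{Results}\label{sec:results}

\begin{theorem}\label{thm:symmetric}
For every symmetric design,
\[
\frac2\pi\,\vt\ \le\ \cR_1\ \le\ 2\vt .
\]
\end{theorem}

The lower bound applies to all procedures, including nonlinear and randomized ones. The upper bound is achieved by the baseline procedure.

To see what has to be proved, consider the dual of (\ref{eq:program}). It chooses random outcomes $y_i$ and a factor $c$ so that $c$ explains more of $y_i$ than does the best linear prediction $z_i$ from the training data. Definition \ref{def:theta} covers only the extreme case $z_i=0$. We must also rule out cases in which the training data are very informative and the factor is slightly more so.

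We do this by changing the inner product. Regard the variables as vectors, and scale them so that $\ip{y_i}c=1$. The factor does better exactly when $\|z_i\|<1$. On those cells, write $r_i=y_i-z_i$ and consider
\begin{equation}\label{eq:pick}
F_{ij}=\frac{\ip{r_i}{y_j}+\ip{r_j}{y_i}}{1-\ip{z_i}{z_j}}
=1+\frac{\ip{y_i-c}{y_j-c}+\ip{r_i}{r_j}}{1-\ip{z_i}{z_j}} .
\end{equation}
Residuals are orthogonal to training data, so the first expression vanishes on two-way links. Expanding the denominator as a geometric series shows that the second expression is $1$ plus a covariance matrix. Thus $F$ is the covariance matrix of new variables that share a common factor and are uncorrelated with their training data. Any advantage of the model over the training data has been turned into a completely hidden factor.

\section{Beyond Symmetry}\label{sec:general}

Links are often one-way. An earlier study can inform a later one, for example, but not the reverse. Section \ref{sec:one} extends Theorem \ref{thm:symmetric} to all designs, and Section \ref{sec:all} extends it to general models.

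\subsection{The model has one parameter}\label{sec:one}

\begin{theorem}\label{thm:general}
For every design,
\[
\frac2\pi\,\vt\ \le\ \cR_1\ \le\ 3\sqrt{\vt\log(3/\vt)} .
\]
\end{theorem}

On a one-way link only one of $\ip{r_i}{y_j}$ and $\ip{r_j}{y_i}$ need vanish, so the sum in (\ref{eq:pick}) must be replaced by a product. The matrix of these products need not be positive semidefinite. The main step in the proof is that it becomes so after division by $(1-\ip{z_i}{z_j})^2$.

The resulting rate is slower than that of Theorem \ref{thm:symmetric}. The next result shows that it cannot be improved.

\begin{claim}\label{claim:tight}
There is a sequence of designs along which $\vt\to0$ and
\[
\cR_1\ \ge\ \tfrac1{70}\sqrt{\vt\log(3/\vt)} .
\]
\end{claim}

Both bounds in Theorem \ref{thm:general} are therefore attained up to constants. The direction of the links can affect how fast regret vanishes, but not whether it vanishes.

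\subsection{The model is arbitrary}\label{sec:all}

\begin{definition}
Let $\cF$ consist of rules with values in $[-1,1]$. Let $N(\eta)$ be the least integer such that, for every finitely supported distribution on $\cX$, the model is covered by $N(\eta)$ balls of $L^1$ radius $\eta$ with centers in $\cF$. The model is \emph{regular} if $N(\eta)<\infty$ for all $\eta>0$.
\end{definition}

Every such model of finite pseudo-dimension is regular \citep{Haussler}. So is every family that is jointly continuous in a covariate and a parameter ranging over compact metric spaces. This covers the usual specifications of expected utility and cumulative prospect theory, on compact sets away from their singularities. A simple regular model is the set $\mathcal C$ of constant rules with values in $[-1,1]$.

Write $\Delta=2\vt$ if the design is symmetric, and $\Delta=3\sqrt{\vt\log(3/\vt)}$ otherwise.

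\begin{theorem}\label{thm:models}
For every design, every regular model $\cF$, and every $\eta>0$:
\begin{enumerate}
\item[(a)] $\cR_k\le10\,\Delta^{2/(k+2)}$ for all $k\ge1$.
\item[(b)] $\cR(\cF)\le4\eta+10\,\Delta^{2/(N(\eta)+2)}$.
\item[(c)] If $\cX$ can be partitioned into $m$ pieces, on each of which every $f\in\cF$ varies by at most $\eta$, then $\cR(\cF)\le4\eta+m\Delta$.
\item[(d)] $\cR(\mathcal C)\ge\frac2\pi\vt^2$ and $\frac1{2\pi}\vt^2\le\cR^A\le\frac14\Delta$.
\end{enumerate}
\end{theorem}

For instance, a binary lottery is described by three numbers. Part (c) then gives regret $O(\Delta^{1/4})$ for any uniformly Lipschitz model on a bounded set of binary lotteries.

Since $\Delta\to0$ whenever $\vt\to0$, parts (b) and (d) give the criterion stated in the introduction.

\begin{corollary}\label{cor:criterion}
Along any sequence of designs, the following are equivalent:
\begin{enumerate}
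\item[(i)] $\vt\to0$.
\item[(ii)] $\cR(\mathcal C)\to0$.
\item[(iii)] $\cR(\cF)\to0$ for every regular model $\cF$.
\item[(iv)] $\cR^A\to0$.
\end{enumerate}
\end{corollary}

In particular, designs that can transfer a constant can transfer every regular model.

\section{Applications}\label{sec:applications}

\subsection{How much does parsimony help?}

One argument for economic models over black boxes is that a few parameters can be learned from a few domains. The strength of this argument depends on the design.

\begin{proposition}\label{prop:parameters}
\textup{(a)} For every complete design, $\cR_k\le4k\vt$.

\textup{(b)} There are constants $c_0,C_0>0$ such that, for every $k$, some symmetric design has $\vt\le C_0\exp(-c_0k)$ and $\cR_k\ge1/50$.
\end{proposition}

Part (a) is a version of the bound of \citet{FW} that allows many observations per domain. It says that exchangeable domains support a number of parameters proportional to $1/\vt$.

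Now fix a tolerance $\varepsilon<1/50$. By Theorem \ref{thm:models}(a), every design with small $\vt$ has $\cR_k\le\varepsilon$ for $k$ up to a constant multiple of $\log(1/\vt)$. Part (b) shows that this order is best possible. So the effective number of domains needed to guarantee transfer of $k$ parameters in every design is $\exp(\Theta(k))$. With exchangeable domains, exponentially many would be enough for an unrestricted function of $k$ binary covariates.

\subsection{Covariate shift and model shift}

\citet{AFLLW} distinguish covariate shift, where only the covariates differ across domains, from model shift, where behavior at given covariates differs. The two make different demands on a design. Recall that $\alpha\le\vt$ is the largest probability of a set of pairwise unlinked domains.

\begin{proposition}\label{prop:shift}
\textup{(a)} Suppose $\cF$ consists of $m$ rules with values in $[-1,1]$, one of which fits every observation exactly. Any procedure that selects a rule in $\cF$ fitting its training samples has expected transfer error at most $4m\alpha$.

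\textup{(b)} In the analyst's problem, for every integer $m\ge1$,
\[
\Pr\Big(e_d\le\max_{d'\in\T(d)}e_{d'}+\tfrac1m\Big)\ge1-m\alpha ,
\]
where $d$ is drawn from $p$ and an empty maximum is zero.

\textup{(c)} There is a sequence of symmetric designs along which $\alpha\to0$ and $\vt\ge1/5$.
\end{proposition}

In the designs of part (c), a correct finite model extrapolates almost perfectly under arbitrary covariate shift, and the forecast bound in part (b) has coverage close to one. Yet by Theorem \ref{thm:models}(d), no procedure is guaranteed to compete with the best constant under model shift.

\section{Conclusion}

Under squared loss, guaranteed transfer requires exactly that no common factor can be hidden from the targets' training data. The Lov\'asz number measures the room for such a factor, and it can be computed from the design alone. Exchangeability is one way of making it small. A further benefit of exchangeability is that it can make additional parameters exponentially cheaper.

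The results have limits. They are worst-case statements about the average over targets, and they require knowledge of the design and the covariates. We have also taken the training set to be determined by the target. If the pair is drawn from a known mixture of designs, the upper bounds apply to each component, but the criterion need not be necessary. Finally, we have determined the sharp dependence on $\vt$ for one parameter and the sharp order of the number of parameters. We do not know the best exponent in Theorem \ref{thm:models}(a) for a fixed $k\ge2$.

\appendix

\section{Proofs}

\subsection{Notation}

We write $J$ for the all-ones matrix, and $A\succeq B$ if $A-B$ is positive semidefinite. By the Schur product theorem, entrywise products of positive semidefinite matrices are positive semidefinite. In particular, if $\|z_i\|<1$ for all $i$, the matrix with entries
\[
\big(1-\ip{z_i}{z_j}\big)^{-1}=\sum_{\ell\ge0}\ip{z_i}{z_j}^\ell
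\]
is positive semidefinite.

A \emph{configuration} assigns to each cell a Euclidean vector $Y_i$ with $\|Y_i\|\le1$. For a cell $i$ of domain $d$, let $Z_i$ be the orthogonal projection of $Y_i$ onto the span of the vectors of all cells in the domains $\T(d)$. For a unit vector $c$, put
\[
\delta_i(c)=\max\big\{0,\ \ip{Y_i}c^2-\|Z_i\|^2\big\}.
\]

\subsection{Proofs of the upper bounds in Theorems \ref{thm:symmetric} and \ref{thm:general}}

We use three lemmas. The first computes the dual of the baseline program.

\begin{lemma}\label{lem:dual}
The value of the program in Section \ref{sec:procedure} is at most
\[
\sup\ \sum_iw_i\big(\|P_EY_i\|^2-\|Z_i\|^2\big),
\]
where the supremum is over configurations and subspaces $E$ of dimension at most $k$, and $P_E$ is the orthogonal projection onto $E$.
\end{lemma}

\begin{proof}
Let $Q_W$ be the symmetric matrix of the quadratic form
\[
y\mapsto\sum_iw_i\big(y_i-(Wy)_i\big)^2-\min_\beta\sum_iw_i(y_i-\beta^\top x_i)^2 .
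\]
Let $\mathcal S=\{\Sigma\succeq0:\Sigma_{ii}\le1\text{ for all }i\}$. For fixed $W$, the least value of $\sum_i\lambda_i$ in (\ref{eq:program}) is $\max_{\Sigma\in\mathcal S}\tr(Q_W\Sigma)$. This is semidefinite duality, and both programs are strictly feasible.

The function $\tr(Q_W\Sigma)$ is continuous, convex in $W$, and linear in $\Sigma$. The feasible matrices form a linear space, and $\mathcal S$ is compact and convex. By the minimax theorem of \citet{Sion}, the value of the program is $\sup_\Sigma\inf_W\tr(Q_W\Sigma)$.

Each $\Sigma\in\mathcal S$ is the Gram matrix of a configuration. Summing the quadratic form over coordinates gives
\[
\tr(Q_W\Sigma)=\sum_iw_i\Big\|Y_i-\sum_jW_{ij}Y_j\Big\|^2-\min_B\sum_iw_i\|Y_i-Bx_i\|^2,
\]
where $B$ ranges over matrices with $k$ columns. The minimum of the first term over feasible $W$ is $\sum_iw_i(\|Y_i\|^2-\|Z_i\|^2)$. If $E$ is the range of an optimal $B$, then $\|Y_i-Bx_i\|^2\ge\|Y_i\|^2-\|P_EY_i\|^2$. Subtracting proves the lemma.
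\end{proof}

\begin{lemma}\label{lem:matrix}
Let $A$ be a set of cells, and let $F$ be a symmetric matrix indexed by $A$ with positive diagonal. Suppose $F_{ij}=0$ whenever $i$ and $j$ lie in linked domains, and $F\succeq aa^\top$ for a vector $a$. Then
\[
\sum_{i\in A}w_i\,\frac{a_i^2}{F_{ii}}\le\vt .
\]
\end{lemma}

\begin{proof}
Write $F-aa^\top$ as the Gram matrix of vectors $\phi_i$. The unit vectors $u_i=(a_i,\phi_i)/\sqrt{F_{ii}}$ are orthogonal across links. With $c=(1,0)$ they satisfy $\ip{u_i}c^2=a_i^2/F_{ii}$.

In each domain that contains a cell of $A$, keep the vector for which this ratio is largest. Give each other domain a new orthogonal direction. The resulting vectors are admissible in Definition \ref{def:theta}. The bound follows because the weights of the cells in domain $d$ sum to $p_d$.
\end{proof}

\begin{lemma}\label{lem:key}
For every configuration and every unit vector $c$, we have $\sum_iw_i\delta_i(c)\le\Delta$.
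\end{lemma}

\begin{proof}
Write $\delta_i=\delta_i(c)$, and restrict all indices to $A=\{i:\delta_i>0\}$. On $A$ the number $b_i=\ip{Y_i}c$ is nonzero. Define
\[
y_i=Y_i/b_i,\qquad z_i=Z_i/b_i,\qquad r_i=y_i-z_i .
\]
Then $\ip{y_i}c=1$ and $1-\|z_i\|^2=\delta_i/b_i^2>0$. Put
\[
M_{ij}=\ip{r_i}{y_j},\qquad R_{ij}=\ip{r_i}{r_j},\qquad D_{ij}=1-\ip{z_i}{z_j},
\]
\[
U_{ij}=\ip{y_i-c}{y_j-c}=\ip{y_i}{y_j}-1 .
\]
The matrices $R$, $U$ and $(1/D_{ij})$ are positive semidefinite. By the definition of $Z_i$, we have $M_{ij}=0$ whenever the domain of $j$ is a training domain for the domain of $i$. Also $r_i\perp z_i$, so
\begin{equation}\label{eq:diag}
\frac{M_{ii}}{D_{ii}}=\frac{\|Y_i\|^2-\|Z_i\|^2}{\delta_i}\in\Big[1,\frac1{\delta_i}\Big].
\end{equation}

\emph{Symmetric designs.} Expanding $\ip{z_i}{z_j}=\ip{y_i-r_i}{y_j-r_j}$ gives
\[
M_{ij}+M_{ji}=D_{ij}+U_{ij}+R_{ij},
\]
which is (\ref{eq:pick}). Hence the matrix $F_{ij}=(M_{ij}+M_{ji})/D_{ij}$ satisfies $F\succeq J$. It vanishes across links, and $0<F_{ii}\le2/\delta_i$ by (\ref{eq:diag}). Lemma \ref{lem:matrix} with $a_i=1$ gives $\sum_iw_i\delta_i\le2\vt$.

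\emph{General designs.} Now take $F_{ij}=M_{ij}M_{ji}/D_{ij}^2$. This matrix vanishes across links, and $0<F_{ii}\le1/\delta_i^2$ by (\ref{eq:diag}).

Write $C_{ij}=\ip{r_i}{z_j}$, so that $M_{ij}=C_{ij}+R_{ij}$. Expanding $y_i=r_i+z_i$ gives
\[
C_{ij}+C_{ji}+R_{ij}=\ip{y_i}{y_j}-\ip{z_i}{z_j}=D_{ij}+U_{ij}.
\]
Therefore $M_{ij}M_{ji}=C_{ij}C_{ji}+R_{ij}(D_{ij}+U_{ij})$, and
\begin{equation}\label{eq:split}
F_{ij}=\left(\frac{R_{ij}}{D_{ij}}+\frac{C_{ij}C_{ji}}{D_{ij}^2}\right)+\frac{R_{ij}U_{ij}}{D_{ij}^2}.
\end{equation}
The last term defines a positive semidefinite matrix.

We show that the term in parentheses is a Gram matrix.\footnote{It is the mixed derivative of the positive semidefinite kernel $-\log(1-\ip z{z'})$ at $(z_i,z_j)$ in the directions $r_i$ and $r_j$.} For $\ell\ge1$ define
\[
t_{i,\ell}=\frac1{\sqrt\ell}\sum_{q=1}^{\ell}z_i^{\otimes(q-1)}\otimes r_i\otimes z_i^{\otimes(\ell-q)} .
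\]
In $\ip{t_{i,\ell}}{t_{j,\ell}}$, there are $\ell$ terms with $r_i$ and $r_j$ in the same position and $\ell(\ell-1)$ terms with them in different positions. Thus
\[
\ip{t_{i,\ell}}{t_{j,\ell}}=R_{ij}\ip{z_i}{z_j}^{\ell-1}+(\ell-1)\,C_{ij}C_{ji}\ip{z_i}{z_j}^{\ell-2},
\]
with the second term absent for $\ell=1$. The sum over $\ell$ converges to the term in parentheses in (\ref{eq:split}). That term is therefore $\ip{t_i}{t_j}$, where $t_i=\bigoplus_{\ell\ge1}t_{i,\ell}$.

It remains to find a common factor. Let $\zeta_i=\ip{z_i}c\in(-1,1)$, so that $\ip{r_i}c=1-\zeta_i$. Fix an integer $m\ge1$ and let $h=\bigoplus_{\ell\le m}\ell^{-1/2}c^{\otimes\ell}$. Then
\[
\|h\|^2=H_m:=\sum_{\ell\le m}\frac1\ell,\qquad
\ip{t_i}h=\sum_{\ell\le m}(1-\zeta_i)\zeta_i^{\ell-1}=1-\zeta_i^m .
\]
Projecting the $t_i$ onto $h$ shows that $F\succeq aa^\top$ with $a_i=(1-\zeta_i^m)/\sqrt{H_m}$. By Lemma \ref{lem:matrix},
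\[
\sum_iw_i\,\delta_i^2\,(1-\zeta_i^m)^2\le H_m\vt .
\]
Moreover, $\delta_i=b_i^2(1-\|z_i\|^2)\le1-\zeta_i^2$, so
\[
\delta_i|\zeta_i|^m\le2\max_{0\le t\le1}(1-t)t^m\le\frac1m .
\]
Write $\delta_i=\delta_i(1-\zeta_i^m)+\delta_i\zeta_i^m$. The Cauchy--Schwarz inequality and $\sum_iw_i\le1$ give
\[
\sum_iw_i\delta_i\le\sqrt{H_m\vt}+\frac1m .
\]
Take $m=\lceil\vt^{-1/2}\rceil\le2\vt^{-1/2}$. Then $H_m\le1+\log m\le2\log(3/\vt)$, and the right side is at most $(\sqrt2+1)\sqrt{\vt\log(3/\vt)}$.
\end{proof}

When $k=1$, the subspace in Lemma \ref{lem:dual} lies in the span of a unit vector $c$. Lemmas \ref{lem:dual} and \ref{lem:key} then show that the program has value at most $\Delta$, whatever the covariates. Since $2\vt\le3\sqrt{\vt\log(3/\vt)}$, this proves both upper bounds. \qed

\subsection{Proofs of the lower bounds in Theorems \ref{thm:symmetric} and \ref{thm:general}}\label{app:lower}

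\begin{lemma}\label{lem:signs}
Let $g_0$ and $(\xi_d)_{d\in V}$ be jointly Gaussian with means zero and variances one. Put $x_d=\E[g_0\xi_d]$ and $\kappa_d=\Var\big(\E[\xi_d\mid\xi_{\T(d)}]\big)$. Then
\[
\cR_1\ge\frac2\pi\sum_dp_d\big(x_d^2-\arcsin\kappa_d\big).
\]
\end{lemma}

\begin{proof}
Give domain $d$ the single observation $(x_d,y_d)$, where $y_d=\sign\xi_d$. The signs of two standard Gaussians with correlation $\kappa$ have covariance $\frac2\pi\arcsin\kappa$. Apply this to two copies of $\xi_d$ that are conditionally independent given $\xi_{\T(d)}$. It gives
\[
\E\big[(\E[y_d\mid\xi_{\T(d)}])^2\big]=\tfrac2\pi\arcsin\kappa_d .
\]
So every procedure has expected error at least $1-\frac2\pi\arcsin\kappa_d$ in domain $d$.

Since $\E[g_0y_d]=\sqrt{2/\pi}\,x_d$, the rule with coefficient $\beta=\sqrt{2/\pi}\,g_0$ has expected error $1-\frac2\pi x_d^2$ there. The worst-case regret of a procedure is at least its expected regret under these random outcomes, which proves the lemma.
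\end{proof}

Take optimal vectors in Definition \ref{def:theta} and a standard Gaussian vector $g$. Let $\xi_d=\ip g{u_d}$ and $g_0=\ip gc$. Then $\kappa_d=0$ and $\sum_dp_dx_d^2=\vt$, so $\cR_1\ge\frac2\pi\vt$. \qed

\subsection{Proof of Theorem \ref{thm:models}}

(a) Let $0<\eta\le1$, and take a configuration and a subspace $E$ as in Lemma \ref{lem:dual}. We may assume $E\ne\{0\}$. Its unit sphere has an $\eta$-net with at most $(3/\eta)^k$ points. For each cell $i$, some point $c$ of the net satisfies $\|P_EY_i\|^2\le\ip{Y_i}c^2+\eta^2$. Hence
\[
\|P_EY_i\|^2-\|Z_i\|^2\le\eta^2+\sum_{c\text{ in the net}}\delta_i(c).
\]
Lemmas \ref{lem:dual} and \ref{lem:key} give $\cR_k\le\eta^2+(3/\eta)^k\Delta$. Take $\eta=3\Delta^{1/(k+2)}$. If this exceeds one, the claimed bound also exceeds one, and predicting zero suffices.

(b) Given the covariates, let $f^1,\dots,f^N$ be an $\eta$-cover of $\cF$ under the covariate distribution induced by the weights $w_i$, with $N=N(\eta)$. Squared loss is $4$-Lipschitz on $[-1,1]$. So the best of these rules has average error within $4\eta$ of the best in $\cF$. Now apply (a) to the covariates $(f^1(x),\dots,f^N(x))$.

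(c) For each piece $B$, run the one-parameter procedure with covariate $\mathbf 1\{x\in B\}$ and outcome $y\mathbf 1\{x\in B\}$, and use its predictions on $B$. Its weighted error on $B$ exceeds that of the best constant on $B$ by at most $\Delta$. Sum over the pieces. Every $f\in\cF$ is uniformly within $\eta$ of a piecewise constant rule with values in $[-1,1]$, and this approximation costs at most $4\eta$.

(d) For the lower bounds, use the variables from the end of Appendix \ref{app:lower}, with the signs of the $u_d$ chosen so that $x_d\ge0$. Each $y_d=\sign\xi_d$ is a fair sign independent of its training data. With $\bar y=\sum_dp_dy_d$,
\[
\E\bar y^2\ge(\E[g_0\bar y])^2=\frac2\pi\Big(\sum_dp_dx_d\Big)^2\ge\frac2\pi\vt^2,
\]
because $x_d\ge x_d^2$. Give each domain the single outcome $y_d$ at a common covariate. Every procedure has expected error at least $1$, while the best constant has error $1-\bar y^2$. This bounds $\cR(\mathcal C)$.

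For the analyst, take $e_d=(1-y_d)/2$. Every forecast has expected score at least $1/4$, while $G^*$ has average score $(1-\bar y^2)/4$.

For the upper bound on $\cR^A$, take the weights $W$ of the baseline procedure with one cell per domain and covariate $1$. For each $t$, apply them to the outcomes $y_d(t)=2\cdot\mathbf 1\{e_d\le t\}-1$, and put $\widetilde G_d(t)=(1+(Wy(t))_d)/2$. Integrating (\ref{eq:program}) over $t$ shows that these functions have regret at most $\frac14\sum_i\lambda_i$. The infimum of this quantity is at most $\Delta/4$.

Finally, let $G_d$ be the projection of $\widetilde G_d$ in $L^2[0,1]$ onto the closed convex set of nondecreasing functions with values in $[0,1]$. This set contains $t\mapsto\mathbf 1\{e_d\le t\}$, so the projection cannot increase the score. Each of its members agrees almost everywhere with a distribution function on $[0,1]$. \qed

\subsection{Two lemmas for the constructions}

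The first lemma is the standard dual bound on the Lov\'asz number.

\begin{lemma}\label{lem:certificate}
Suppose $p$ is uniform on $N$ domains. Let $K$ be a symmetric matrix with $K_{dd'}=0$ unless $d$ and $d'$ are linked. If $K+\varepsilon I\succeq J/N$, then $\vt\le\varepsilon$.
\end{lemma}

\begin{proof}
Take optimal vectors in Definition \ref{def:theta}. Let $x_d=\ip{u_d}c$, and let $\Sigma$ be the Gram matrix of the vectors $x_du_d$. Then $\tr(K\Sigma)=0$, so
\[
\varepsilon\sum_dx_d^2\ge\frac1N\Big\|\sum_dx_du_d\Big\|^2\ge\frac1N\Big(\sum_dx_d^2\Big)^2 .
\]
The last step takes the inner product with $c$.
\end{proof}

The second lemma collects elementary facts about Krawtchouk polynomials. Let $|s|\le1/4$ be rational. Call $n$ \emph{admissible} for $s$ if $4$ divides $n$ and $j=n(1-s)/2$ is an even integer. Let $A_s$ be the symmetric matrix on $\{\pm1\}^n$ that averages over the points $a'$ with $\ip a{a'}=sn$.

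For $B\subseteq\{1,\dots,n\}$, the function $\chi_B(a)=\prod_{v\in B}a_v$ is an eigenvector of $A_s$. Its eigenvalue is $\lambda_{|B|}(s)=\E\chi_B(\epsilon)$, where $\epsilon$ is uniform on the sign vectors with $j$ negative entries. Since $j$ is even, $\lambda_{n-\ell}(s)=\lambda_\ell(s)$.

\begin{lemma}\label{lem:cube}
\textup{(a)} For fixed $s$, we have $\max_{\ell\le n/2}|\lambda_\ell(s)-s^\ell|\to0$ as $n\to\infty$ through admissible values.

\textup{(b)} There are constants $c_1,C_1>0$ such that $\lambda_\ell(1/4)\ge-C_1\exp(-c_1n)$ for all $\ell$ and all admissible $n$.
\end{lemma}

\begin{proof}
We have $\lambda_0=1$ and $\lambda_1=s$. Multiplying $\chi_B(\epsilon)$ by $\sum_v\epsilon_v=sn$ and taking expectations gives
\begin{equation}\label{eq:recurrence}
(n-\ell)\lambda_{\ell+1}=sn\lambda_\ell-\ell\lambda_{\ell-1}.
\end{equation}
For $1\le\ell\le n/4$ this implies $|\lambda_{\ell+1}|\le\frac23\max\{|\lambda_\ell|,|\lambda_{\ell-1}|\}$.

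For $n/4\le\ell\le n/2$, Parseval's identity gives $\binom n\ell\lambda_\ell^2\le2^n/\binom nj$. Both binomial coefficients are at least $\binom n{n/4}\ge2^{0.8n}/(n+1)$. Combining the two ranges,
\begin{equation}\label{eq:decay}
|\lambda_\ell|\le(2/3)^{\lfloor\ell/2\rfloor}+(n+1)2^{-0.3n}\qquad\text{for }\ell\le n/2 .
\end{equation}
For each fixed $\ell$, induction in (\ref{eq:recurrence}) gives $\lambda_\ell\to s^\ell$. Together with (\ref{eq:decay}), this proves (a).

For (b), let $s=1/4$. Suppose $\lambda_\ell\ge\lambda_{\ell-1}/8>0$, which holds for $\ell=1$. If $\ell\le n/64$, then (\ref{eq:recurrence}) gives
\[
(n-\ell)\lambda_{\ell+1}\ge(n/4-8\ell)\lambda_\ell\ge n\lambda_\ell/8 .
\]
By induction, $\lambda_\ell>0$ for $\ell\le n/64$. For $n/64<\ell\le n/2$ use (\ref{eq:decay}), and for larger $\ell$ use symmetry.
\end{proof}

\subsection{Proof of Claim \ref{claim:tight}}

Fix a rational $\delta\in(0,1/16]$ and let $L=\frac14\log(1/\delta)$. We will choose a rational $q>1$ close to $1$, and then a large $n$. Let $m=\lfloor L/\log q\rfloor$, and for $1\le i,j\le m$ put
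\[
b_i=\sqrt\delta\,q^i\in[\delta^{1/2},\delta^{1/4}],\qquad s_{ij}=-\delta\,b_j/b_i .
\]
The $s_{ij}$ are rational, and $|s_{ij}|\le\delta^{3/4}\le1/8$. Take $n$ admissible for all of them. The domains are the pairs $(i,a)$ with $1\le i\le m$ and $a\in\{\pm1\}^n$. They are equally likely, and
\[
\T(i,a)=\{(j,a'):j\ne i,\ \ip a{a'}=s_{ij}n\}.
\]

\emph{Step 1: $\cR_1\ge\delta/(2\pi)$.} Let $g_0\in\R$ and $g\in\R^n$ be independent standard Gaussians. For $d=(i,a)$, define
\[
\xi_d=\frac{b_ig_0+\ip ga/\sqrt n}{\sqrt{1+b_i^2}},\qquad
\rho_d=\frac\delta{b_i}g_0+\frac{\ip ga}{\sqrt n}.
\]
For $d'=(j,a')\in\T(d)$, the covariance of $\rho_d$ and $\xi_{d'}$ is proportional to $\delta b_j/b_i+s_{ij}=0$. So $\rho_d$ is independent of $\xi_{\T(d)}$.

We have $\sqrt{1+b_i^2}\,\xi_d=\rho_d+(b_i-\delta/b_i)g_0$. In the notation of Lemma \ref{lem:signs}, it follows that
\[
\kappa_d\le\frac{(b_i-\delta/b_i)^2}{1+b_i^2}\le\frac{b_i^2-\delta}{1+b_i^2}\le x_d^2-\frac\delta2 .
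\]
Also $\arcsin\kappa_d\le\kappa_d+\kappa_d^3$ and $\kappa_d^3\le b_i^6\le\delta^{3/2}\le\delta/4$. Thus $x_d^2-\arcsin\kappa_d\ge\delta/4$, and Lemma \ref{lem:signs} applies.

\emph{Step 2: $\vt\le9\delta^2/L$.} Define the even function
\[
\psi(t)=\frac\delta2\big(4\exp(-2|t|)-\sech t\big).
\]
Its Fourier transform is $\frac\delta2\big(4(1+\omega^2/4)^{-1}-\pi\sech(\pi\omega/2)\big)$. This is positive because $\cosh(\pi\omega/2)\ge1+\omega^2/4$. So with $t_{ij}=(j-i)\log q$, the matrix $(\psi(t_{ij}))$ is positive semidefinite.

For $i\ne j$ we have $s_{ij}\ne s_{ji}$. Hence there are real numbers $\gamma_{ij}$ with
\[
\gamma_{ij}+\gamma_{ji}=1,\qquad\gamma_{ij}s_{ij}+\gamma_{ji}s_{ji}=\psi(t_{ij}).
\]
Let $K$ have zero diagonal blocks and off-diagonal blocks
\[
K_{ij}=\frac1m\big(\gamma_{ij}A_{s_{ij}}+\gamma_{ji}A_{s_{ji}}\big).
\]
This matrix is symmetric and supported on links.

The subspaces $\R^m\otimes\chi_B$ are orthogonal and invariant under $K$. Let $\ell=\min\{|B|,n-|B|\}$. By Lemma \ref{lem:cube}(a), the action of $K$ on $\R^m\otimes\chi_B$ differs by $o(1)$, uniformly in $B$ as $n\to\infty$, from the $m\times m$ matrix $K^{(\ell)}$ with zero diagonal and off-diagonal entries
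\[
\frac1m\big(\gamma_{ij}s_{ij}^\ell+\gamma_{ji}s_{ji}^\ell\big)=\frac1m\,\mu_\ell(t_{ij}).
\]
Since $s_{ij}+s_{ji}=-2\delta\cosh t_{ij}$ and $s_{ij}s_{ji}=\delta^2$, the functions $\mu_\ell$ are given by
\[
\mu_0=1,\qquad\mu_1=\psi,\qquad\mu_\ell(t)=-2\delta\cosh(t)\,\mu_{\ell-1}(t)-\delta^2\mu_{\ell-2}(t).
\]
In particular, $\mu_2(t)=-4\delta^2\exp(-2|t|)\cosh t$, and so
\[
|\mu_1|\le2\delta,\qquad|\mu_2(t)|\le4\delta^2\exp(-|t|),\qquad|\mu_3|\le10\delta^3 .
\]
For $|t|\le L$ we have $2\delta\cosh t\le1/4$. Induction then gives $|\mu_\ell(t)|\le10\delta^3$ for all $\ell\ge3$.

We now bound each $K^{(\ell)}$ from below, using absolute row sums when $\ell\ge2$:
\[
K^{(0)}=\frac{J-I}m,\qquad K^{(1)}\succeq-\frac{\psi(0)}mI\succeq-\frac1mI,
\]
\[
K^{(2)}\succeq-\frac{8\delta^2}{m(q-1)}I,\qquad K^{(\ell)}\succeq-10\delta^3I\quad(\ell\ge3).
\]
As $q\downarrow1$ we have $m\to\infty$ and $m(q-1)\to L$. Also $10\delta L<1$. So we can fix $q$ such that $1/m$, $8\delta^2/(m(q-1))$ and $10\delta^3$ are all strictly less than $\varepsilon=9\delta^2/L$.

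With $N=m2^n$, the matrix $J/N$ acts as $J/m$ on the subspace with $B=\emptyset$ and as zero on the others. Hence $K+\varepsilon I\succeq J/N$ for large $n$, and Lemma \ref{lem:certificate} applies.

\emph{Step 3.} Step 2 gives $\vt\le36\delta^2/\log(1/\delta)$. The function $v\mapsto v\log(3/v)$ is increasing on $(0,1]$, so $\vt\log(3/\vt)\le108\,\delta^2$. Since $2\pi\sqrt{108}<70$, Step 1 gives the stated inequality. Letting $\delta\to0$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:parameters}}

(a) Discard domains with $p_d=0$, and multiply the outcome, covariate and prediction in cell $i$ by $\sqrt{w_i}$. Let $H$ be the orthogonal projection onto the column space of the rescaled covariates. Let $B$ be its block diagonal part, with one block $B_d$ for each domain. Then $0\preceq B\preceq I$ and $\tr B\le k$.

The prediction $\hat y=(I-B)(H-B)y$ uses no outcome from the target's own domain. It satisfies
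\[
y-\hat y=(I-B)(I-H)y+B(2I-B)y .
\]
Convexity in an eigenbasis of $B$ gives $\|(I-B)u+Bv\|^2\le u^\top(I-B)u+v^\top Bv$ for all $u,v$. Therefore
\[
\|y-\hat y\|^2\le\|(I-H)y\|^2+4y^\top By .
\]
The first term is the error of the best linear rule. The block of $y$ for domain $d$ has squared norm at most $p_d$. So the second term is at most $4\sum_dp_d\tr B_d\le4k\max_dp_d=4k\vt$.

(b) For $k\le16$, use a single domain with no training data, and take $C_0$ large. Otherwise let $n$ be the largest multiple of $16$ with $n\le k-1$. The domains are the points $a\in\{\pm1\}^n$, equally likely, with
\[
\T(a)=\{a':\ip a{a'}=n/4\}.
\]
Lemma \ref{lem:certificate} with $K=A_{1/4}$ and Lemma \ref{lem:cube}(b) give $\vt\le C_1\exp(-c_1n)$.

Give domain $a$ one observation with covariate $(1,a)$, padded with zeros. With $g_0\in\R$ and $g\in\R^n$ independent standard Gaussians, put
\[
\xi_a=\frac1{\sqrt2}\Big(g_0+\frac{\ip ga}{\sqrt n}\Big),\qquad\rho_a=\frac{\ip ga}{\sqrt n}-\frac{g_0}4 .
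\]
Then $\rho_a$ is uncorrelated with, and so independent of, $\xi_{\T(a)}$. By the Cauchy--Schwarz inequality, any prediction of $\xi_a$ from $\xi_{\T(a)}$ has mean squared error at least
\[
\frac{(\E[\xi_a\rho_a])^2}{\E\rho_a^2}=\frac9{34}>\frac14 .
\]

Let the outcome $y_a$ be $\xi_a/3$ truncated to $[-1,1]$. Writing $\varphi$ for the standard normal density,
\[
\E(y_a-\xi_a/3)^2\le\frac29\,\varphi(3)\int_0^\infty t^2\exp(-3t)\,dt<10^{-4}.
\]
Since $\xi_a/3$ is linear in the covariate, the best linear rule has expected error below $10^{-4}$. By the triangle inequality in $L^2$, every procedure has expected error at least $(\frac16-\frac1{100})^2$. The difference exceeds $1/50$. \qed

\subsection{Proof of Proposition \ref{prop:shift}}

(a) Fix $f\in\cF$, and consider the domains $d$ such that $f$ fits every sample in $\T(d)$ but does not fit $S_d$. No two of them are linked, so their total probability is at most $\alpha$. The procedure therefore errs with probability at most $m\alpha$, and its error is never more than $4$.

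(b) Divide $[0,1]$ into $m$ intervals of length $1/m$. Two domains at which the forecast fails cannot be linked if their values $e_d$ lie in the same interval. So each interval contributes at most $\alpha$ to the probability of failure.

(c) Let $16$ divide $n$. Take equally likely domains $a\in\{\pm1\}^n$, with $\T(a)=\{a':\ip a{a'}=-n/4\}$. The unit vectors $u_a=\sqrt{4/5}\,(\frac12,a/\sqrt n)$ are orthogonal across links. Taking $c$ to be the first coordinate vector gives $\vt\ge1/5$.

A set of pairwise unlinked domains contains no two points at Hamming distance $5n/8$, which is even. We use the following theorem of \citet{FR}. For each $\gamma\in(0,\frac12)$ there is $\epsilon>0$ such that any subset of $\{\pm1\}^n$ that avoids an even Hamming distance in $(\gamma n,(1-\gamma)n)$ has at most $(2-\epsilon)^n$ points. It follows that $\alpha\to0$. \qed

\end{document}
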